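\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=3.5cm,right=3.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^{\infty}}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
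\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Short proofs of two admissibility theorems]{Short proofs of two admissibility theorems \\ for normal traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cauchy fluxes, divergence-measure fields, normal traces, Minkowski content}
\subjclass[2020]{28C05, 74A10, 49Q15}

\begin{document}

\begin{abstract}
Irving and Sharif (arXiv:2605.30937) proved that the integral of a precise majorant over a surface controls a Minkowski-type content of the underlying field, and that every measure on a Lipschitz boundary is the normal trace of a field for which this content is finite.
We give short and elementary proofs of both theorems.
The first follows from one exchange of integrals.
For the second we write the field as an average of curves crossing the boundary, so that no flattening, gluing or correction of the divergence is required.
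\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem of admissible surfaces}
In continuum mechanics, the flux of a field $\FF$ out of a body $E$ is classically the integral of $\FF\cdot\nu$ over $\partial E$.
When $\FF$ is only integrable and its divergence is a measure, the Gauss--Green formula still defines $\FF\cdot\nu$ as a distribution, the \emph{normal trace}.
To speak of the flux through a part of $\partial E$ one needs this distribution to be a measure, and this can fail even for smooth bodies.

Two criteria are used to select bodies for which it holds.
\v{S}ilhav\'y \cite{Sil91}, followed by Degiovanni, Marzocchi \& Musesti \cite{DMM99} and Schuricht \cite{Sch07}, required a \emph{precise majorant} $h$ of $\FF$ to be integrable over the reduced boundary.
Chen, Irving \& Torres \cite{CIT25} worked with open sets $U$ satisfying a Minkowski-type condition, which for the majorant $|\FF|$ reads
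\begin{equation}\label{eq:mink}
  \liminf_{\eps\downarrow0}\frac1\eps\int_{U\cap B_\eps(\partial U)}|\FF|\dd x<\infty;
\end{equation}
see also \cite{Sil09}.
The relation between the criteria was determined by Irving \& Sharif \cite{IS26} in two theorems.
The purpose of this note is to simplify their proofs, which are the only ones we are aware of.

\subsection{Main results}
We state both theorems in the stronger forms given in the body of \cite{IS26}; the terminology is recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorems 1.1 and 3.3]{IS26}}]\label{thm:A}
Suppose that $S\subset\R^n$ satisfies the uniform lower density condition.
There is $\gamma>0$ such that, for every $\FF\in\LL^1(\R^n;\R^n)$ and every precise majorant $h$ of $\FF$,
\begin{equation}
  \liminf_{\eps\downarrow0}\frac1{2\eps}\int_{B_\eps(S)}|\FF|\dd x\le\gamma\int_S h\dd\HH^{n-1}.
\end{equation}
\end{theorem}

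The case relevant to fluxes is $S=\partial E$ with $E$ of finite perimeter.
The original proof establishes an estimate on small balls and sums it using the Besicovitch covering theorem.
We start from the same lower bound on the mollifier, but replace both steps by the familiar device of double counting.

\begin{theorem}[{\cite[Theorems 1.2 and 4.1]{IS26}}]\label{thm:B}
For every bounded Lipschitz domain $\Omega\subset\R^n$ there is $C>0$ with the following property.
Each $\sigma\in\mathcal M(\partial\Omega)$ is the normal trace on $\partial\Omega$ of a field $\FF$ such that $\FF$ and $\Div\FF$ are in $\LL^p(\R^n)$ for all $1\le p<\frac n{n-1}$, and
\begin{equation}\label{eq:B}
  \limsup_{\eps\downarrow0}\frac1{2\eps}\int_{B_\eps(\partial\Omega)}|\FF|\dd x\le C|\sigma|(\partial\Omega).
\end{equation}
When $\sigma(\partial\Omega)=0$, one can also arrange that $\Div\FF=0$ near $\overline\Omega$.
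\end{theorem}

In \cite{IS26} a potential is built in the half-space, carried to $\Omega$ by Piola transforms of bi-Lipschitz charts, and glued with a partition of unity.
The divergence created by the gluing is removed on each side of $\partial\Omega$ with Bogovskii's operator, whose $\WW^{1,p}$ bound rests on Calder\'on--Zygmund theory.
A further boundary-layer estimate then shows that these corrections preserve \eqref{eq:B}.

Here all of these steps are replaced by the single formula \eqref{eq:field}.
For each $z\in\partial\Omega$, a bump of unit mass starts from a fixed ball in $\Omega$, shrinks to a point as it reaches $z$, and expands again outside.
The field is the total flux of this motion, integrated against $\sigma$.
Its trace is $\sigma$ because the whole bump crosses the boundary at $z$, and \eqref{eq:B} holds because the bump spends a time $O(\eps)$ in $B_\eps(\partial\Omega)$.
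All the bumps start from the same ball, so their sources cancel when $\sigma(\partial\Omega)=0$.
The verification uses only Fubini's theorem, Minkowski's integral inequality and the fundamental theorem of calculus.

Averaging over curves is a known way of solving the divergence equation.
It underlies Bogovskii's formula \cite{Bog79}, and the kernel we use is of the form introduced by Acosta, Dur\'an \& Muschietti \cite{ADM06} for John domains; see \cite{DMRT10} for arbitrary domains, \cite{MR20} for measure data and \cite{IMOT25} for a general theory.
Curves were used to prescribe normal traces by Irving \cite{Irv25}, and the half-space potential of \cite{IS26} can itself be viewed as an average of straight lines.
Our contribution is the observation that, if the curves are run \emph{through} the boundary from a common starting point, then every assertion of Theorem~\ref{thm:B} can be read off from the kernel.
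No result from these papers is used in the proofs.

\textbf{Organization:}
Section~\ref{sec:prelim} contains the definitions, and Sections~\ref{sec:mink} and~\ref{sec:trace} the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.
Section~\ref{sec:flux} and Appendix~\ref{sec:app} are not needed for these proofs; they show that the applications and refinements in \cite{IS26} can also be reached by this route.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $n\ge2$.
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $B_\eps(S)=\{x:\dist(x,S)<\eps\}$.
The finite signed Borel measures on $S$ are denoted by $\mathcal M(S)$.
A \emph{Lipschitz domain} is a connected open set which, near each boundary point and after a rotation, is the region below the graph of a Lipschitz function.

We fix a standard radial mollifier $\rho\in\Cc(B_1)$, so that $\rho\ge0$, $\int\rho\dd x=1$ and
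\begin{equation}\label{eq:rho}
  \rho\ge\theta\quad\text{on }B_{2\kappa}
\end{equation}
for some $\theta,\kappa>0$. As usual $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$.

\subsection{Divergence-measure fields}
The space $\mathcal{DM}^1(\R^n)$ consists of those $\FF\in\LL^1(\R^n;\R^n)$ whose distributional divergence belongs to $\mathcal M(\R^n)$.
The \emph{normal trace} of such a field on the boundary of a Borel set $E$ acts on bounded Lipschitz functions $\phi$ by
\begin{equation}
  \langle\FF\cdot\nu,\phi\rangle_{\partial E}=\int_E\FF\cdot\nabla\phi\dd x+\int_E\phi\dd(\Div\FF).
\end{equation}
If this equals $\int\phi\dd\sigma$ for all $\phi$, where $\sigma\in\mathcal M(\partial E)$, we write $(\FF\cdot\nu)_{\partial E}=\sigma$.
It is enough to check this when $\phi$ is also smooth, since the mollifications of $\phi$ converge uniformly and their gradients converge boundedly almost everywhere.

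\subsection{Admissibility conditions}
The following are Definitions 2.1 and 3.1 of \cite{IS26}.

\begin{definition}[Precise majorant]\label{def:h}
Given $\FF\in\LL^1(\R^n;\R^n)$, let $f$ run through the $2n$ positive and negative parts of its components.
Take $\delta_k\downarrow0$ such that the functions $f_k=f*\rho_{\delta_k}$ satisfy $\|f_{k+1}-f_k\|_{\LL^1}\le2^{-k}$, and let $f^*$ be $\lim_kf_k$ where this exists and $0$ elsewhere.
The corresponding \emph{precise majorant} is
\[
  h=\sum_f\Big(f_1+\sum_{k=1}^\infty|f_{k+1}-f_k|+f^*\Big).
\]
\end{definition}

Since $|\FF|\le\sum_ff$, telescoping gives
\begin{equation}\label{eq:h}
  |\FF|*\rho_{\delta_k}\le\sum_ff_k\le h\quad\text{at every point, for every }k.
\end{equation}

\begin{definition}
A Borel set $S\subset\R^n$ of locally finite $\HH^{n-1}$-measure satisfies the \emph{uniform lower density condition} if, for some $\gamma_0,R_0>0$,
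\begin{equation}\label{eq:density}
  \HH^{n-1}(S\cap B_r(z))\ge\gamma_0r^{n-1}\quad\text{whenever $z\in S$ and $0<r<R_0$.}
\end{equation}
\end{definition}

\section{The Minkowski-type estimate}\label{sec:mink}

We prove Theorem~\ref{thm:A} with the constant $\gamma=(2\theta\kappa^n\gamma_0)^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $0<\eps=\kappa\delta<R_0$.
Given $y\in B_\eps(S)$, pick $z\in S$ with $|y-z|<\eps$.
Then $B_\eps(z)\subset B_{2\kappa\delta}(y)$, so \eqref{eq:rho} and \eqref{eq:density} give
\[
  \int_S\rho_\delta(x-y)\dd\HH^{n-1}(x)\ge\theta\delta^{-n}\gamma_0\eps^{n-1}=\frac1{2\gamma\eps}.
\]
Multiply by $f(y)$, where $f\ge0$ is any Borel function, and integrate over $y\in B_\eps(S)$.
By Fubini's theorem,
\begin{equation}\label{eq:fubini}
  \frac1{2\eps}\int_{B_\eps(S)}f\dd y\le\gamma\int_Sf*\rho_\delta\dd\HH^{n-1}.
\end{equation}
Now take $f=|\FF|$ and $\delta=\delta_k$, apply \eqref{eq:h}, and let $k\to\infty$.
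\end{proof}

The question is raised in \cite[Remark 5.9]{IS26} whether $h$ can be replaced by any function dominating a pointwise convergent sequence of approximations of $\FF$.
The proof above applies to every $h$ satisfying \eqref{eq:h}, but the absolute value in \eqref{eq:h} cannot be moved outside the convolution.

\begin{example}
Let $\FF(x)=\rho(x)\operatorname{sgn}(x_n)|x_n|^{-1/2}e_1$, with $\FF=0$ on $\{x_n=0\}$.
Both $\FF$ and $\Div\FF$ are integrable.
Take $\delta_k<1$ as in Definition~\ref{def:h}.
The fields $\FF*\rho_{\delta_k}$ are odd in $x_n$ and supported in $B_2$, and they converge to $\FF$ at every point.
Hence the integrable function $\tilde h=\sup_k|\FF*\rho_{\delta_k}|\le h$ vanishes on the boundary of the half-ball $U=B_2\cap\{x_n>0\}$.
However, the quotient in \eqref{eq:mink} is of order $\eps^{-1/2}$.
\end{example}

\section{Construction of admissible traces}\label{sec:trace}

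Theorem~\ref{thm:B} is contained in the following slightly more precise statement.

\begin{theorem}\label{thm:trace}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain.
There is a linear map taking $\sigma\in\mathcal M(\partial\Omega)$ to a compactly supported field $\FF$ on $\R^n$ such that, with constants independent of $\sigma$,
\begin{enumerate}[label=(\roman*)]
  \item\label{i} $\|\FF\|_{\LL^p(\R^n)}\le C_p|\sigma|(\partial\Omega)$ for all $1\le p<\frac n{n-1}$;
  \item\label{ii} $\frac1{2\eps}\int_{B_\eps(\partial\Omega)}|\FF|\dd x\le C|\sigma|(\partial\Omega)$ for all $\eps>0$;
  \item\label{iii} $\Div\FF\in\Cc(\R^n)$, and $\Div\FF=0$ near $\overline\Omega$ if $\sigma(\partial\Omega)=0$;
  \item\label{iv} $(\FF\cdot\nu)_{\partial\Omega}=\sigma$.
\end{enumerate}
\end{theorem}

We first choose the curves along which the bumps will travel.

\begin{lemma}\label{lem:curves}
Let $\Omega$ be a bounded Lipschitz domain and $a\in\Omega$.
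There are $r,L>0$ and $L$-Lipschitz curves $X_z\colon[-1,1]\to\R^n$ for $z\in\partial\Omega$, jointly Borel in $(z,t)$, such that $X_z(-1)=a$, $X_z(0)=z$ and
\begin{equation}\label{eq:cone}
  B_{2r|t|}(X_z(t))\subset
  \begin{cases}
    \Omega&\text{if }t<0,\\
    \R^n\setminus\overline\Omega&\text{if }t>0.
  \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $z$ in a neighborhood of a given $x_0\in\partial\Omega$.
Indeed, finitely many such neighborhoods cover $\partial\Omega$, and we give each $z$ the curve from the first one containing it.

After a rotation, $\Omega$ coincides with $\{u<0\}$ in some ball $B_{3s}(x_0)$, where $u(x)=x_n-g(x_1,\dots,x_{n-1})$ and $g$ is Lipschitz.
Put $v=se_n$ and $c=s/\Lip(u)\le s$, and let $z\in\partial\Omega\cap B_{c/4}(x_0)$.
For $0<|t|\le1$ we have $u(z+tv)=ts$, so $u$ has the sign of $t$ on $B_{c|t|}(z+tv)\subset B_{3s}(x_0)$.
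Thus the segment $t\mapsto z+tv$ satisfies \eqref{eq:cone} with $2r=c$.
In particular $B_{c/2}(b)\subset\Omega$, where $b=x_0-v/2$.

To make the curves start at $a$, fix a polygonal path $P$ in $\Omega$ from $a$ to $b$.
Let $X_z$ traverse $P$ during $[-1,-\frac34]$ and the segment from $b$ to $z-v/2$ during $[-\frac34,-\frac12]$, each at constant speed, and set $X_z(t)=z+tv$ for $t\ge-\frac12$.
These curves are uniformly Lipschitz and continuous in $(z,t)$.
For $t\le-\frac12$ they stay in the fixed compact subset $P\cup\overline{B_{c/4}(b)}$ of $\Omega$, so \eqref{eq:cone} holds after decreasing $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Take $a,r,L,X_z$ as in Lemma~\ref{lem:curves}, and let $\dot X_z(t)$ be the derivative in $t$, set to zero where it does not exist.
For $t\ne0$ define
\[
  \KK_{z,t}(x)=|t|^{-n}\rho_r(w)\big(\dot X_z(t)+w\big),\qquad\text{where }w=\frac{x-X_z(t)}t.
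\]
This is a Borel function of $(z,t,x)$ which vanishes unless $x\in B_{r|t|}(X_z(t))$.
The field is
\begin{equation}\label{eq:field}
  \FF(x)=\int_{\partial\Omega}\int_{-1}^1\KK_{z,t}(x)\dd t\dd\sigma(z).
\end{equation}
It is linear in $\sigma$ and vanishes outside $B_{L+r}(\partial\Omega)$.

\smallskip
\noindent\textbf{Step 1} (Estimates):
The substitution $x=X_z(t)+tw$ gives
\begin{equation}\label{eq:Kp}
  \|\KK_{z,t}\|_{\LL^p}\le(L+r)\,\|\rho_r\|_{\LL^p}\,|t|^{-n(1-1/p)}.
\end{equation}
This is integrable over $t\in(-1,1)$ when $1\le p<\frac n{n-1}$.
By Minkowski's integral inequality, \eqref{eq:field} converges absolutely for almost every $x$ and \ref{i} holds.

By \eqref{eq:cone}, $\KK_{z,t}$ vanishes on $B_{r|t|}(\partial\Omega)$.
Hence only times $|t|<\eps/r$ contribute to $\FF$ on $B_\eps(\partial\Omega)$, and \eqref{eq:Kp} with $p=1$ yields
\[
  \int_{B_\eps(\partial\Omega)}|\FF|\dd x\le\frac{2\eps}r\,(L+r)\,|\sigma|(\partial\Omega).
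\]
This is \ref{ii}.

\smallskip
\noindent\textbf{Step 2} (Divergence and trace):
For $\phi\in\CC^1(\R^n)$ consider the Lipschitz function
\[
  m_z(t)=\int_{\R^n}\phi(X_z(t)+tw)\,\rho_r(w)\dd w,\qquad t\in[-1,1].
\]
Differentiating under the integral and making the same substitution, we find
\begin{equation}\label{eq:ftc}
  m_z'(t)=\int_{\R^n}\KK_{z,t}\cdot\nabla\phi\dd x\quad\text{for almost every }t.
\end{equation}
Moreover $m_z(0)=\phi(z)$ and, as $\rho_r$ is even, $\int m_z(\pm1)\dd\sigma(z)=\int\phi f_\pm\dd x$ with
\[
  f_-(x)=\sigma(\partial\Omega)\,\rho_r(x-a),\qquad
  f_+(x)=\int_{\partial\Omega}\rho_r(x-X_z(1))\dd\sigma(z).
\]
Both functions lie in $\Cc(\R^n)$.
By \eqref{eq:cone}, $f_-$ is supported in $\Omega$ and $f_+$ vanishes on $B_r(\Omega)$.

Again by \eqref{eq:cone}, $\KK_{z,t}$ is supported in $\Omega$ for $t<0$ and outside $\Omega$ for $t>0$.
Integrating \eqref{eq:ftc} over $(-1,1)$ and over $(-1,0)$, and then against $\sigma$, we therefore obtain
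\begin{align}
  \int_{\R^n}\FF\cdot\nabla\phi\dd x&=\int_{\R^n}\phi\,(f_+-f_-)\dd x,\label{eq:whole}\\
  \int_\Omega\FF\cdot\nabla\phi\dd x&=\int_{\partial\Omega}\phi\dd\sigma-\int_\Omega\phi f_-\dd x,\label{eq:inside}
\end{align}
where Fubini's theorem applies by \eqref{eq:Kp} with $p=1$.
Identity \eqref{eq:whole} says that $\Div\FF=f_--f_+$.
This gives \ref{iii}, since $f_-=0$ when $\sigma(\partial\Omega)=0$.
Finally $\Div\FF=f_-$ in $\Omega$, so \eqref{eq:inside} is \ref{iv}.
\end{proof}

\begin{remark}[Other domains]
The regularity of $\Omega$ entered only through Lemma~\ref{lem:curves}.
Theorem~\ref{thm:trace} thus holds for any bounded domain admitting such curves, which is a two-sided condition of John type.
This includes domains whose boundary is only locally flattened by bi-Lipschitz charts: in the proof of the lemma, replace the segments $z+tv$ by the curves which are vertical segments in the chart.
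\end{remark}

\begin{remark}[Globally divergence-free fields]\label{rem:global}
Let $D_1,\dots,D_J$ be the components of $\R^n\setminus\overline\Omega$, whose boundaries partition the Lipschitz boundary $\partial\Omega$, and fix $a_j\in D_j$.
Rerouting the part $t\ge\frac12$ of each curve as we did the part $t\le-\frac12$, we may assume that $X_z(1)=a_j$ for $z\in\partial D_j$.
Then
\[
  \Div\FF=\sum_{j=1}^J\sigma(\partial D_j)\big(\rho_r(\cdot-a)-\rho_r(\cdot-a_j)\big).
\]
In particular $\Div\FF=0$ on $\R^n$ if $\sigma(\partial D_j)=0$ for all $j$, as in \cite[Remark 4.4]{IS26}.
\end{remark}

\section{Applications to Cauchy fluxes}\label{sec:flux}

The flux across $\partial U$ is bounded by $h\,\HH^{n-1}$ in the framework of \cite{DMM99}, and by limits of boundary-layer measures in that of \cite{CIT25}.
The comparison between these bounds in \cite[Theorem 5.7 and Corollary 5.8]{IS26} also follows from \eqref{eq:fubini}, without a covering argument.

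\begin{corollary}\label{cor:local}
Let $\FF\in\mathcal{DM}^1(\R^n)$ have precise majorant $h$.
Let $U$ be a bounded open set such that $\partial U$ satisfies the uniform lower density condition and $\int_{\partial U}h\dd\HH^{n-1}<\infty$.
Then, with $\eps_k=\kappa\delta_k$, the measures
\[
  \mu_k=\eps_k^{-1}|\FF|\,\mathcal L^n\mres\big(U\cap B_{\eps_k}(\partial U)\big)
\]
have bounded mass, the normal trace on $\partial U$ is a measure, and every weak${}^*$ limit point $\mu$ of $(\mu_k)$ satisfies
\[
  |(\FF\cdot\nu)_{\partial U}|\le\mu\le2\gamma\,h\,\HH^{n-1}\mres\partial U.
\]
\end{corollary}

\begin{proof}
Let $\phi$ be bounded and Lipschitz.
By \eqref{eq:h} we have $|\phi\FF|*\rho_{\delta_k}\le(|\phi|+\delta_k\Lip\phi)h$, so for large $k$ estimate \eqref{eq:fubini} gives
\[
  \int|\phi|\dd\mu_k\le2\gamma\int_{\partial U}(|\phi|+\delta_k\Lip\phi)\,h\dd\HH^{n-1}.
\]
This proves the mass bound and the second inequality.
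For the first we use the usual cutoff argument (cf.\ \cite[Theorem 2.4]{Sil09}).
Let $\zeta_k=\min\{1,\dist(\cdot,\R^n\setminus U)/\eps_k\}$.
Testing $\Div\FF$ with $\zeta_k\phi$ gives
\[
  \Big|\int\zeta_k\phi\dd(\Div\FF)+\int\zeta_k\FF\cdot\nabla\phi\dd x\Big|
  =\Big|\int\phi\,\FF\cdot\nabla\zeta_k\dd x\Big|\le\int|\phi|\dd\mu_k.
\]
As $\zeta_k$ increases to the indicator of $U$, we obtain $|\langle\FF\cdot\nu,\phi\rangle_{\partial U}|\le\int|\phi|\dd\mu$, and the Riesz representation theorem completes the proof.
\end{proof}

We also recover the failure of the converse of Theorem~\ref{thm:A} (cf.\ \cite[Corollary 4.6]{IS26}).
Apply Remark~\ref{rem:global} to the difference of the Dirac masses at two distinct points of $\partial D_1$.
The resulting field is divergence-free and satisfies \eqref{eq:B}.
Its trace has atoms, and Lipschitz boundaries satisfy \eqref{eq:density}, so Corollary~\ref{cor:local} forces $\int_{\partial\Omega}h\dd\HH^{n-1}=\infty$ for every precise majorant $h$.

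\appendix
\section{Improved integrability of the field}\label{sec:app}

It is observed in \cite[Remark 4.2]{IS26} that one can take $\FF\in\LL^p$, for a given $\frac n{n-1}\le p<\infty$, if the measure $\sigma$ also lies in $\WW^{-1/p,p}(\partial\Omega)=(\WW^{1/p,p'}(\partial\Omega))^*$.
A variant of \eqref{eq:field} gives this as well.
We use two standard facts, which are needed only here:
\begin{enumerate}[label=(\alph*)]
  \item\label{a} the trace maps $\WW^{1,p'}(\R^n)$ boundedly to $\WW^{1/p,p'}(\partial\Omega)$;
  \item\label{b} by Mikhlin's theorem, a Fourier multiplier $M$ with $|\partial^\alpha M(\xi)|\le C_\alpha(1+|\xi|)^{-1-|\alpha|}$ for all $\alpha$ maps $\WW^{-1,p}(\R^n)$ boundedly to $\LL^p(\R^n)$.
\end{enumerate}

Let $(\chi_i)$ be a smooth partition of unity on $\partial\Omega$, subordinate to the finite cover in the proof of Lemma~\ref{lem:curves}.
Define $\FF_i$ by \eqref{eq:field} with the measure $\chi_i\sigma$ and the curves of the $i$-th neighborhood, using the same $a$ and $r$ for all $i$.
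Summing the estimates and identities of Section~\ref{sec:trace} shows that $\FF=\sum_i\FF_i$ satisfies \ref{i}--\ref{iv}.

The times $|t|\ge\frac12$ contribute a bounded, compactly supported field to $\FF_i$.
For the remaining times $X_z(t)=z+tv$, so their contribution is $\GG*(\chi_i\sigma)$, where
\[
  \GG(x)=\int_{-1/2}^{1/2}|t|^{-n}\Psi(x/t)\dd t,\qquad\Psi(y)=y\,\rho_r(y-v).
\]
Since $\widehat\Psi$ is a Schwartz function and $\widehat\GG(\xi)=\int_{-1/2}^{1/2}\widehat\Psi(t\xi)\dd t$, we have
\[
  |\partial^\alpha\widehat\GG(\xi)|\le C_\alpha\int_0^{1/2}\frac{t^{|\alpha|}}{(1+t|\xi|)^{|\alpha|+2}}\dd t\le C_\alpha'(1+|\xi|)^{-1-|\alpha|}.
\]
By \ref{a}, $\chi_i\sigma\in\WW^{-1,p}(\R^n)$, and so \ref{b} gives $\GG*(\chi_i\sigma)\in\LL^p$. Hence $\FF\in\LL^p(\R^n;\R^n)$.

\end{document}
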